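\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\U}{\mathbb{U}_{\downarrow}}
\newcommand{\ldown}{\ell^2_{\downarrow}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\st}{\mathsf{z}}
\newcommand{\BS}{\mathbf{BSR}}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\vr}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
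\newcommand{\convd}{\stackrel{d}{\longrightarrow}}
\newcommand{\convp}{\stackrel{\prob}{\longrightarrow}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spls}{spls}

\begin{document}

\title[Bounded-size rules at criticality]{Bounded-size rules and the augmented
multiplicative coalescent: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60C05, 05C80}
\keywords{bounded-size rules, critical window, surplus, multiplicative coalescent}

\begin{abstract}
Bhamidi, Budhiraja and Wang proved that, in the critical window of any
bounded-size Achlioptas rule, the sizes and surpluses of the components converge
jointly to the standard augmented multiplicative coalescent. We give a short
proof of this theorem, including the construction of the limit and its near
Feller property. The only results on random graphs that we use are Aldous's
theorems of 1997 and the Spencer--Wormald description of the critical time. The
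surplus is controlled by three first moment computations, with no exploration
walk. The susceptibilities are controlled by one stopping argument, with no
prior bound on the largest subcritical component.
\end{abstract}

\maketitle

\section{Introduction}

Achlioptas processes are a standard test of how far the Erd\H{o}s--R\'enyi phase
transition persists when edges are dependent. One starts from $n$ isolated
vertices, is repeatedly offered two random edges, and keeps one of them according
to a fixed rule. The basic examples are these.
\begin{enumerate}[(a)]
\item \textbf{The Erd\H{o}s--R\'enyi process} always keeps the first edge.
\item \textbf{The Bohman--Frieze process} \cite{BF} keeps the first edge exactly
when both its ends are isolated.
\item \textbf{A bounded-size rule} decides from the sizes of the four components
involved, without distinguishing between sizes above a constant $K$.
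\end{enumerate}
Spencer and Wormald \cite{SW} showed that each bounded-size rule has a critical
time $t_c$ at which a giant component appears. In example (a), Aldous \cite{Al}
described the window of width $n^{-1/3}$ around $t_c$. There the component sizes,
divided by $n^{2/3}$, evolve in the limit as the multiplicative coalescent. At a
fixed time the sizes and the surpluses (numbers of independent cycles) are given
by marked excursions of a Brownian motion with parabolic drift.

Bhamidi, Budhiraja and Wang \cite{BBW} constructed a Markov process that records
both sizes and surpluses, the standard augmented multiplicative coalescent, and
proved that it is the scaling limit of every bounded-size rule. We reprove both
results in full. We keep their plan of stopping the process at time
$t_c-n^{-\gamma}$ and then trapping it between two coalescents. The three long
arguments on which that plan rested are replaced as follows.
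\begin{enumerate}[(a)]
\item \emph{The near Feller property.} In \cite{BBW} this is proved by adding
vertices one at a time and estimating the accumulated change in surplus. We use
an exact identity for the expected number of edges that lie on cycles. It shows
that two coalescents with nearby initial states create, with high probability,
exactly the same cycles.
\item \emph{Convergence to the standard process.} In \cite{BBW} the surplus is
encoded in a breadth-first walk, whose reflection must then be controlled over an
unbounded time interval. We erase the surplus created before time $-L$ and apply
the Feller property. Counting paths shows that the error is of order $1/L$. This
also removes a hypothesis from \cite[Theorem 5.1]{BBW}.
\item \emph{The barely subcritical regime.} The susceptibility estimates in
\cite{BBW} need a bound on the largest component, which is the main theorem of a
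separate paper \cite{BBWsub}. We need no such input. As long as the second moment
of the component sizes is within $1$ of its limit, the third, fourth and fifth
moments satisfy a triangular system of linear inequalities. These keep the second
moment close to its limit.
\end{enumerate}

\section{Definitions and Notation}

\subsection{Notation}
Limits are taken as $n\to\infty$, and whp means with probability tending to one.
We write $\xi_n=O_P(\theta_n)$ if $\xi_n/\theta_n$ is tight, and
$\xi_n=o_P(\theta_n)$ if $\xi_n/\theta_n\convp0$. The letter $C$ denotes
constants that do not depend on $n$ or on time.

Graphs are countable and may have loops and multiple edges. The \emph{surplus}
$\spls(\CC)$ of a connected graph $\CC$ is the number of its edges outside a
spanning tree. Equivalently, it is the supremum of
$\#\text{edges}-\#\text{vertices}+1$ over its finite connected subgraphs. If the
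vertices carry nonnegative weights, $\vol(\CC)$ is the total weight of $\CC$.

\subsection{Bounded-size rules}\label{sec:bsr}
Fix $K\ge0$, let $\Omega=\{1,\dots,K,\varpi\}$, and fix $F\subset\Omega^4$. A
component is \emph{small} if it has at most $K$ vertices and \emph{large}
otherwise. The \emph{type} of a vertex is the size of its component if that is
small, and $\varpi$ if it is large. The process $\BS(t)$ on
$[n]=\{1,\dots,n\}$ has no edges for $t\le0$. Afterwards each
$(v_1,v_2,v_3,v_4)\in[n]^4$ is offered at rate $1/(2n^3)$. The edge $v_1v_2$ is
added if the quadruple of types lies in $F$, and $v_3v_4$ is added if not.

Let $\bar\rho_i(t)$ be the proportion of vertices of type $i$. For a probability
vector $\rho$ on $\Omega$, let $(p_{ij}(\rho))$ be the symmetric part of the
matrix with entries
\[
\sum_{k,l\in\Omega}\rho_k\rho_l
\bigl(\one\{(i,j,k,l)\in F\}+\one\{(k,l,i,j)\notin F\}\bigr).
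\]
Two distinct vertices of types $i,j$ receive an edge at rate
$p_{ij}(\bar\rho)/n$, and a vertex of type $i$ receives a loop at rate
$p_{ii}(\bar\rho)/(2n)$. The $p_{ij}$ are polynomials, and
\begin{equation}\label{eq:p}
0\le p_{ij}\le2,\qquad b(\rho):=p_{\varpi\varpi}(\rho)\ge\rho_\varpi^2 .
\end{equation}

For a graph $G$ on a subset of $[n]$ put
$\bar s_k(G)=n^{-1}\sum_\CC|\CC|^k$, the sum being over components, and write
$\bar s_k(t)=\bar s_k(\BS(t))$. Dropping the finite-size terms from the drifts of
$\bar\rho,\bar s_2,\bar s_3$ gives differential equations, written out in
Section~\ref{sec:ode}, with solutions $\rho,s_2,s_3$. Spencer and Wormald
\cite{SW} proved that $s_2$ explodes at a finite time $t_c$, and that $t_c$ is
the critical time: whp the largest component has size $O(\log n)$ for $t<t_c$
and size of order $n$ for $t>t_c$. This description of $t_c$ is the only fact
about bounded-size rules that we import.

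\subsection{The augmented multiplicative coalescent}
Let $\ldown$ be the set of nonincreasing, nonnegative, square summable sequences.
Let $\U$ be the set of pairs $z=(x,y)$, with $x\in\ldown$ and $y$ a sequence of
nonnegative integers, such that $\sum_i x_iy_i<\infty$ and $y_i=0$ whenever
$x_i=0$. Its metric is
\[
d(z,z')=\Bigl(\sum_i(x_i-x_i')^2\Bigr)^{1/2}+\sum_i|x_iy_i-x_i'y_i'| .
\]
The isometry $z\mapsto(x,(x_iy_i)_i)$ identifies $\U$ with a Borel subset of
$\ell^2\times\ell^1$. Let $\U^0$ consist of the $z\in\U$ for which
$x_i=x_{i+1}$ implies $y_i\ge y_{i+1}$, and let
$\U^1=\{z\in\U^0:\sum_ix_i=\infty\}$. Put
\[
S(z)=\sum_ix_i^2,\qquad R(z)=\sum_ix_iy_i,\qquad \sigma_k(x)=\sum_ix_i^k .
\]
The \emph{state} $\st(G)=(x,y)$ of a weighted graph $G$ lists the volumes and
surpluses of its components by decreasing volume. Ties are ordered by decreasing
surplus, and finite lists are padded with zeros. We write $S(G)$ and $R(G)$ for
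$S(\st(G))$ and $R(\st(G))$. Both $S$ and $R$ are continuous on $\U$, and both
are monotone under inclusion of graphs.

Let $\xi_{ij}$, $i,j\ge1$, be independent unit rate Poisson processes. For
$z\in\U^0$ and $q\ge0$, define a graph $\bG(z,q)$ on $\mathbb N$ as follows.
Vertex $i$ has weight $x_i$ and carries $y_i$ \emph{initial loops}. Each ordered
pair $(i,j)$, including $i=j$, contributes $\xi_{ij}([0,qx_ix_j/2])$
\emph{Poisson edges} between $i$ and $j$. The \emph{augmented multiplicative
coalescent} started from $z$ is $\bZ(z,q)=\st(\bG(z,q))$, and we set
$\TT_qf(z)=\E f(\bZ(z,q))$. The first coordinate $\bX(x,q)$ does not depend on
$y$. It is Aldous's multiplicative coalescent.

Let $W$ be a standard Brownian motion and
$W_\lambda(s)=W(s)+\lambda s-s^2/2$. Let $\bX^*(\lambda)$ list the excursion
lengths of $W_\lambda(s)-\min_{u\le s}W_\lambda(u)$ in decreasing order. Given
$W$, let the $Y_i^*(\lambda)$ be independent Poisson variables whose means are
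the areas of the corresponding excursions. Write $\nu_\lambda$ for the law of
$(\bX^*(\lambda),\bY^*(\lambda))$.

\begin{Theorem}[Aldous {\cite[Propositions 5 and 4, Corollary 2]{Al}}]
\label{thm:aldous}\leavevmode
\begin{enumerate}[\upshape(i)]
\item For $x\in\ldown$ and $q\ge0$, a.s.\ $\bX(x,q)\in\ldown$. If $x^n\to x$ in
$\ldown$, then $\bX(x^n,q)\convd\bX(x,q)$.
\item Let $x^n$ be finitely supported and $\sigma_k=\sigma_k(x^n)$. If
$\sigma_3/\sigma_2^3\to1$, $x_1^n/\sigma_2\to0$ and $q_n-1/\sigma_2\to\lambda$,
then $\bX(x^n,q_n)\convd\bX^*(\lambda)$ in $\ldown$.
\item In $G(n,n^{-1}+\lambda n^{-4/3})$, the ordered component sizes divided by
$n^{2/3}$, together with the corresponding surpluses, converge in law to
$\nu_\lambda$ in the product topology.
\end{enumerate}
\end{Theorem}

In particular all excursions are finite. On bounded intervals the law of
$W_\lambda$ is equivalent to that of $W$. Hence a.s.\ the excursion lengths are
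distinct and the excursions cover almost all of $[0,\infty)$, so that
$\sum_iX_i^*(\lambda)=\infty$.

\section{Results}

The first theorem constructs the limit. It is \cite[Theorem 3.1]{BBW}.

\begin{Theorem}\label{thm:amc}
For $z\in\U^0$ and $q\ge0$, a.s.\ $\bZ(z,q)\in\U^0$. Moreover:
\begin{enumerate}[\upshape(i)]
\item $(\TT_q)_{q\ge0}$ is a semigroup on the bounded measurable functions on
$\U^0$.
\item If such a function $f$ is continuous at each point of $\U^1$, and
$z^n\to z\in\U^1$, then $\TT_qf(z^n)\to\TT_qf(z)$ for all $q>0$.
\item There is a Markov process $(\bZ(\lambda))_{\lambda\in\mathbb R}$ on $\U^0$
with semigroup $(\TT_q)$ and marginals $\nu_\lambda$. Its first coordinate is the
standard multiplicative coalescent.
\end{enumerate}
\end{Theorem}

The process in (iii) is the \emph{standard augmented multiplicative coalescent}.
The next theorem gives conditions for convergence to it.

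\begin{Theorem}\label{thm:entrance}
Let $z^n=(x^n,y^n)\in\U^0$ be finitely supported, put $\sigma_k=\sigma_k(x^n)$,
and suppose that
\begin{equation}\label{eq:cond}
\sigma_3/\sigma_2^3\to1,\qquad x_1^n/\sigma_2\to0,\qquad R(z^n)/\sigma_2\to0 .
\end{equation}
If $q_{n,j}-1/\sigma_2\to\lambda_j$, where $\lambda_1<\dots<\lambda_m$, then
$(\bZ(z^n,q_{n,j}))_{j\le m}\convd(\bZ(\lambda_j))_{j\le m}$.
\end{Theorem}

Now fix a bounded-size rule and $\gamma\in(1/6,1/5)$, and write
\[
\eps=n^{-\gamma},\qquad t_n=t_c-\eps,\qquad r=r(t)=t_c-t .
\]
The range of $\gamma$ is chosen so that $n\eps^5\to\infty$ and
$n^{1/3}\eps^2\to0$.

\begin{Theorem}[Susceptibilities]\label{thm:susc}
There are $\alpha,\beta\in(0,\infty)$ such that, on $[0,t_c)$,
\begin{equation}\label{eq:sing}
s_2=\alpha/r+O(1),\qquad s_3/s_2^3=\beta+O(r).
\end{equation}
Furthermore
\begin{equation}\label{eq:conc}
\sup_{0\le t\le t_n}r^2|\bar s_2-s_2|=o_P(\eps^2),\quad
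\sup_{0\le t\le t_n}r^3|\bar s_3-s_3|=o_P(1),\quad
\bar s_4(t_n)=O_P(\eps^{-5}),
\end{equation}
and the total surplus of $\BS(t_n)$ is $O_P(\log n)$.
\end{Theorem}

The main result is \cite[Theorem 3.4]{BBW}. Let $\CC_i(t)$ be the $i$-th largest
component of $\BS(t)$, with ties broken in any way.

\begin{Theorem}[Convergence in the critical window]\label{thm:main}
Let $t^\lambda=t_c+\alpha\beta^{2/3}\lambda n^{-1/3}$ and
\[
\bar\bZ^{(n)}(\lambda)=
\Bigl(\bigl(\beta^{1/3}n^{-2/3}|\CC_i(t^\lambda)|\bigr)_{i\ge1},\
\bigl(\spls\CC_i(t^\lambda)\bigr)_{i\ge1}\Bigr),
\]
a right continuous step process in $\U$. For all real
$\lambda_1<\dots<\lambda_m$,
\[
\bigl(\bar\bZ^{(n)}(\lambda_1),\dots,\bar\bZ^{(n)}(\lambda_m)\bigr)\convd
\bigl(\bZ(\lambda_1),\dots,\bZ(\lambda_m)\bigr)\quad\text{in }(\U)^m .
\]
\end{Theorem}

\subsection{Background}
\begin{enumerate}[(a)]
\item \textbf{Bounded-size rules.} Verifying Aldous's conditions just before the
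window goes back to Aldous and Pittel \cite{AP}, and was done for the
Bohman--Frieze process in \cite{BBWbf}. Janson and Spencer \cite{JS} found the
singularity \eqref{eq:sing} for that process. Our derivation of \eqref{eq:sing}
follows \cite{BBW}, and the coupling in Section~\ref{sec:coupling} is a lighter
form of theirs. Riordan and Warnke \cite{RW} obtain sharp results on both sides
of the window by a much longer analysis, and refer to \cite{BBWbf,BBW} for the
window itself. For $G(n,p)$, the hierarchy of drift equations for the moments was
exploited by Janson and Luczak \cite{JL}.
\item \textbf{The augmented coalescent.} Broutin and Marckert \cite{BM} build the
standard process from one Brownian motion and one Poisson process, using the near
Feller property from \cite{BBW}. Corujo and Limic \cite{CL} give a simpler proof
of convergence in $\U$ at a single time for the Erd\H{o}s--R\'enyi graph, through
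a breadth-first walk. It is noted in \cite{BBSW} that Aldous's conditions give
joint convergence of sizes and surpluses in the product topology. These papers do
not reprove Theorem~\ref{thm:amc}(ii) or Theorem~\ref{thm:main}.
\item \textbf{Tools.} Lemma~\ref{lem:basic} uses the Mecke formula
\cite[Theorem 4.1]{LP}, the tree-graph bound of Aizenman and Newman \cite{AN}
(see \cite{KL} for such bounds for the multiplicative coalescent), and
Erd\H{o}s's solution of the Littlewood--Offord problem \cite{Er}. Deleting a
vertex in order to exclude ties is an idea from \cite{BBW}.
Lemma~\ref{lem:match} is in the spirit of the $\ell^2$ comparison lemmas in
\cite{Al,AP}, and Lemma~\ref{lem:mart}(i) is a form of Lenglart's inequality
\cite{Le}.
\end{enumerate}

\subsection{Organization of the paper}
Section~\ref{sec:amc} proves Theorem~\ref{thm:amc} except for part (iii).
Section~\ref{sec:standard} proves that part and Theorem~\ref{thm:entrance}.
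Section~\ref{sec:susc}, which can be read independently, proves
Theorem~\ref{thm:susc}. Section~\ref{sec:coupling} deduces
Theorem~\ref{thm:main}.

\section{The augmented multiplicative coalescent}\label{sec:amc}

The first two lemmas are convergence criteria. Each is used once in this section
and once in Section~\ref{sec:coupling}.

\begin{Lemma}\label{lem:squeeze}
If real random variables $A_n$ and $B_n$ converge in law to the same limit and
$(A_n-B_n)^+\convp0$, then $B_n-A_n\convp0$.
\end{Lemma}

\begin{proof}
The variable $\arctan B_n-\arctan A_n$ is bounded, its mean tends to zero, and
its negative part tends to zero in probability. So it tends to zero in $L^1$.
Since $A_n$ and $B_n$ are tight, the claim follows.
\end{proof}

\begin{Lemma}\label{lem:match}
Let $z=(x,y)\in\U$ with $x_1>x_2>\cdots$. Let $G_n$ be weighted graphs containing
disjoint connected (possibly empty) subgraphs $A_1^n,A_2^n,\dots$. Suppose that
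$S(G_n)\to S(z)$ and $\liminf_n\vol(A_k^n)\ge x_k$ for each $k$.
\begin{enumerate}[\upshape(i)]
\item The component $\CC_k^n$ of $G_n$ containing $A_k^n$ satisfies
$\vol(\CC_k^n)\to x_k$.
\item If also $R(G_n)\to R(z)$ and $\liminf_n\spls(A_k^n)\ge y_k$ for each $k$,
then $\st(G_n)\to z$. This holds for any ordering of tied components.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $v_k^n=\vol(A_k^n)$. Since $\sum_k(v_k^n)^2\le S(G_n)$, Fatou's lemma forces
$v_k^n\to x_k$ for each $k$. Hence for each $l$,
\[
S(G_n)-\sum_{k\le l}(v_k^n)^2\longrightarrow\eta_l:=\sum_{k>l}x_k^2 .
\]
Give an ordered pair of vertices the product of their weights. The left side is
then the total weight of the connected pairs that do not lie within one of
$A_1^n,\dots,A_l^n$. It therefore bounds $v_k^n(\vol(\CC_k^n)-v_k^n)$ for
$k\le l$. Letting $l\to\infty$ gives (i).

The left side also bounds the squared volume of every component other than
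$\CC_1^n,\dots,\CC_l^n$. Given $k$, choose $l\ge k$ with $\eta_l<x_k^2$. As
$x_1>\dots>x_l$, the component $\CC_k^n$ is the unique $k$-th largest for large
$n$. So $\st(G_n)=(x^n,y^n)$ satisfies $x_k^n\to x_k$ and
$\liminf_nx_k^ny_k^n\ge x_ky_k$. Since $S$ and $R$ converge, Scheff\'e's argument
gives convergence in $\ell^2\times\ell^1$.
\end{proof}

Call a Poisson edge of $\bG(z,q)$ \emph{cyclic} if its ends remain connected when
it is removed. Poisson loops and parallel edges are cyclic. The next lemma
contains all the estimates that we need on the coalescent.

\begin{Lemma}\label{lem:basic}
Let $G=\bG(z,q)$ and $S=S(G)$. Let $V_i$ be the volume of the component of vertex
$i$, and let $N$ be the number of cyclic edges.
\begin{enumerate}[\upshape(i)]
\item $\E[V_i;\,S\le M]\le x_i(1+qM)$ for all $M>0$.
\item $\E[Ne^{-S}]=\frac q2\,\E[Se^{-S}]$.
\item If $q\sigma_2(x)<1$, then
$\E\sum_\CC\vol(\CC)^3\le\sigma_3(x)\,(1-q\sigma_2(x))^{-3}$.
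\item If $q>0$ and $\sum_ix_i=\infty$, then a.s.\ no two components have the same
volume.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Condition on the graph $G-i$, and let $v_1,v_2,\dots$ be its component
volumes. Then
\begin{equation}\label{eq:delete}
V_i=x_i+\sum_kv_kB_k,
\end{equation}
where the $B_k$ are independent Bernoulli variables with means
$\pi_k=1-e^{-qx_iv_k}\le qx_iv_k$. The conditional mean of $V_i$ is thus at most
$x_i(1+q\sum_kv_k^2)$. Now use $\{S\le M\}\subset\{\sum_kv_k^2\le M\}$.

(ii) Removing a cyclic edge does not change $S$. So $Ne^{-S}$ is the sum, over
Poisson edges $f$, of $e^{-S(G-f)}$ times the indicator that the ends of $f$ are
connected in $G-f$. By the Mecke formula its mean is
\[
\sum_{i,j}\frac{qx_ix_j}{2}\,
\E\bigl[e^{-S}\one\{i\text{ and }j\text{ are connected in }G\}\bigr]
=\frac q2\,\E[Se^{-S}].
\]

(iii) The sum $\sum_\CC\vol(\CC)^3$ equals the sum of $x_ix_jx_k$ over connected
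ordered triples. For such a triple, a spanning tree of the component contains
three edge-disjoint paths, possibly of length zero, from some vertex $v$ to $i$,
$j$ and $k$. Three given paths are present with probability at most the product
of $qx_ux_{u'}$ over their edges $uu'$. For a single path, multiply this product
by the weight of the last vertex and sum over all paths of length $l$ from $v$.
The result is at most $x_v(q\sigma_2)^l$. Summing over the three lengths and over
$v$ gives the bound.

(iv) A tie involving the component of $i$ means that
$V_i\in\{v_1,v_2,\dots\}$. So it suffices to show that \eqref{eq:delete} has no
atoms given $G-i$. We have $v_k>0$, $\sum v_k=\infty$ and $\sum v_k^2<\infty$, so
$\pi_k\to0$ and $\sum\pi_k=\infty$. When $\pi_k\le1/2$, write $B_k=B_k'B_k''$
with independent Bernoulli factors of means $2\pi_k$ and $1/2$. Almost surely
$B_k'=1$ for infinitely many $k$. Condition on everything except the fair coins
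$B_k''$ at the first $l$ such indices. The outcomes of these coins that give a
prescribed value of $V_i$ form an antichain. By Sperner's theorem they have
probability at most $2^{-l}\binom{l}{\lfloor l/2\rfloor}$, which tends to zero as
$l\to\infty$.
\end{proof}

\subsection{Existence and the semigroup property}
By Theorem~\ref{thm:aldous}(i), $S<\infty$ a.s. By Lemma~\ref{lem:basic}(i) and
(ii), $\sum_iy_iV_i$ and $N$ are then a.s.\ finite. Every Poisson edge outside a
spanning forest is cyclic, so $R(G)\le\sum_iy_iV_i+N\sqrt S<\infty$. Thus
$\bZ(z,q)\in\U^0$. Total volume is conserved, so $\bZ(z,q)\in\U^1$ when
$z\in\U^1$.

Contract a spanning tree of each component of $\bG(z,q)$ to a single vertex whose
weight is the volume of the component. This does not change the state of
$\bG(z,q+q')$. The remaining old edges become initial loops. Given $\bG(z,q)$,
the numbers of new edges for the ordered pairs of components $(\CC,\DD)$ are
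independent and Poisson, with means $q'\vol(\CC)\vol(\DD)/2$. Hence
$\bZ(z,\cdot)$ is Markov with transition operators $\TT_q$. This proves
Theorem~\ref{thm:amc}(i).

\subsection{The near Feller property}
Since the coalescent stays in $\U^1$ when started there,
Theorem~\ref{thm:amc}(ii) follows from the next proposition.

\begin{Proposition}\label{prop:feller}
If $z^n\to z\in\U^1$ and $q_n\to q>0$, then $\bZ(z^n,q_n)\convp\bZ(z,q)$.
\end{Proposition}

\begin{proof}
Build $G_n=\bG(z^n,q_n)$ and $G=\bG(z,q)$ from the same Poisson processes, and
define $S_n,N_n,V_i^n$ for $G_n$ as in Lemma~\ref{lem:basic}. It suffices to find
an a.s.\ convergent subsequence of any given subsequence, so we may pass to
subsequences freely.

Every $x_i$ is positive, so $y_i^n=y_i$ for large $n$. Almost surely no
$\xi_{ij}$ has a point at $qx_ix_j/2$. Hence a.s.
\begin{equation}\label{eq:local}
\text{for each $l$, the graphs $G_n$ and $G$ have the same edges within $[l]$ for
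large $n$.}
\end{equation}
In particular $\liminf S_n\ge S$, and each cyclic edge of $G$ is eventually a
cyclic edge of $G_n$.

\emph{Volumes.} The Poisson edges of $G_n$ are those given by the weights
$\sqrt{q_n/q}\,x^n$ at time $q$. So $S_n\convd S$ by
Theorem~\ref{thm:aldous}(i), and $S_n\convp S$ by Lemma~\ref{lem:squeeze}. We may
assume that $S_n\to S$ a.s. Choose a vertex in the $k$-th largest component of
$G$, and let $A_k^n$ be its component in $G\cap G_n$, with the weights $x^n$. By
\eqref{eq:local} these subgraphs satisfy both $\liminf$ conditions of
Lemma~\ref{lem:match} for the limit $\st(G)$, which has no ties by
Lemma~\ref{lem:basic}(iv). Lemma~\ref{lem:match}(i) and \eqref{eq:local} give
$V_i^n\to V_i$ for every $i$. By Lemma~\ref{lem:match}(ii) it remains to prove
that $R(G_n)\convp R(G)$.

\emph{Cycles.} We have $\liminf N_ne^{-S_n}\ge Ne^{-S}$, and the means converge
by Lemma~\ref{lem:basic}(ii). By Scheff\'e's argument
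$N_ne^{-S_n}\to Ne^{-S}$ in $L^1$. So we may assume that a.s.\ $N_n=N$ for large
$n$. Then $G_n$ and $G$ have the same finite set of cyclic edges.

\emph{Surplus.} Choose a spanning forest of the graph formed by these edges. Let
$e_i$ count the cyclic edges outside this forest whose smaller end is $i$.
Deleting the counted edges and the initial loops from $G_n$ or $G$ leaves a
spanning forest of that graph. So for large $n$,
\[
R(G_n)=\sum_i(y_i^n+e_i)V_i^n,\qquad R(G)=\sum_i(y_i+e_i)V_i .
\]
Each term converges, and only finitely many $e_i$ are nonzero. By
Lemma~\ref{lem:basic}(i),
\[
\E\Bigl[\sum_{i>l}y_i^nV_i^n;\,S_n\le M\Bigr]\le(1+q_nM)\sum_{i>l}x_i^ny_i^n .
\]
Because $z^n\to z$, the right side tends to zero as $l\to\infty$, uniformly in
$n$. Since $(S_n)$ is tight, $R(G_n)\convp R(G)$.
\end{proof}

By Skorohod's representation theorem, the proposition extends to random initial
states. Suppose that these converge in law to a $\U^1$-valued limit, possibly
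jointly with other variables independent of the Poisson processes. Then the
states after time $q_n\to q>0$ converge jointly with them.

\section{The standard augmented multiplicative coalescent}\label{sec:standard}

We prove Theorem~\ref{thm:entrance} and Theorem~\ref{thm:amc}(iii) together.
Assume \eqref{eq:cond} and put $q_*=1/\sigma_2$. Since
$\sigma_3/\sigma_2^3\le q_*\,x_1^n/\sigma_2$, we have $q_*\to\infty$. Let
$q=q_*+\lambda+o(1)$ and $Z^n=\bZ(z^n,q)$.

\subsection{The limit does not depend on the initial states}
Call an edge \emph{redundant} if it is an initial loop or if its ends were
already connected when it arrived. The surplus of a component is its number of
redundant edges. Fix $L>|\lambda|+1$. Delete from $\bG(z^n,q)$ the redundant
edges present at time $q_*-L$, and let $Z^{n,L}$ be the resulting state.

This state is obtained by running the coalescent from $(\bX(x^n,q_*-L),0)$ for
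time $\lambda+L+o(1)$. By Theorem~\ref{thm:aldous}(ii) and
Proposition~\ref{prop:feller}, its law converges to the law $\mu_L$ of
$\bZ((\bX^*(-L),0),\lambda+L)$.

The deletion leaves the volumes unchanged and can only lower the surpluses.
Therefore $\Delta=d(Z^n,Z^{n,L})$ equals $R(Z^n)-R(Z^{n,L})$. This is the sum,
over deleted edges, of the volume at time $q$ of the component containing the
edge. Let $M\ge1$ and $E=\{S(Z^n)\le M\}$. By Lemma~\ref{lem:basic}(i), the
initial loops contribute at most $(1+qM)R(z^n)=o(1)$ to $\E[\Delta;E]$.

At time $s$, a component $\CC$ receives redundant edges at rate $\vol(\CC)^2/2$.
Apply Lemma~\ref{lem:basic}(i) to the graph obtained by contracting the
components at the arrival time. It shows that each such edge contributes at most
$\vol(\CC)(1+(q-s)M)$ in conditional mean. By Lemma~\ref{lem:basic}(iii),
\[
\E[\Delta;E]\le o(1)+\frac12\int_0^{q_*-L}
\frac{\sigma_3\,(1+(q-s)M)}{(1-s\sigma_2)^3}\,ds
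\le o(1)+\frac{\sigma_3}{2\sigma_2^3}\int_L^\infty\frac{3Mu}{u^3}\,du
=\frac{3M}{2L}+o(1).
\]
Here $u=q_*-s$, and we used that $u\ge1$ and, for large $n$, $q-s\le2u$.

By Theorem~\ref{thm:aldous}(ii), $S(Z^n)$ is tight. So
$\lim_{L\to\infty}\limsup_n\prob(\Delta>\eta)=0$ for every $\eta>0$. In the
Prokhorov metric $d_P$ for laws on $\ell^2\times\ell^1$, this gives
\[
\lim_{L\to\infty}\limsup_{n\to\infty}d_P\bigl(\mathrm{Law}(Z^n),\mu_L\bigr)=0 .
\]
Thus the laws of $Z^n$ form a Cauchy sequence in a complete metric space. Their
limit is $\mu=\lim_L\mu_L$, which depends only on $\lambda$.

\subsection{Identification of the limit}
We may compute $\mu$ from any sequence satisfying \eqref{eq:cond}. Take $n$
weights equal to $n^{-2/3}$, no initial loops, and
\[
q=-n^{4/3}\log(1-n^{-1}-\lambda n^{-4/3})=n^{1/3}+\lambda+o(1).
\]
The simple graph underlying $\bG(z^n,q)$ is $G(n,n^{-1}+\lambda n^{-4/3})$. Given
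this simple graph, each vertex carries a loop, and each edge is repeated, with
probability $O(1/n)$. By Theorem~\ref{thm:aldous}(iii), for fixed $k$ the $k$
largest components have $O_P(n^{2/3})$ vertices and edges, and whp are involved
in no ties. So whp they contain no loops or repeated edges. The same theorem now
shows that $\mu$ and $\nu_\lambda$ agree on every finite set of coordinates.
Hence $\mu=\nu_\lambda$. In particular $\nu_\lambda(\U^1)=1$, and the law of
$Z^n$ converges to $\nu_\lambda$ on $\U^0$.

\subsection{Several times}
Apply the Markov property and Proposition~\ref{prop:feller} successively at
$q_{n,1},\dots,q_{n,m-1}$. We find that $(\bZ(z^n,q_{n,j}))_{j\le m}$ converges
in law to the Markov chain with initial law $\nu_{\lambda_1}$ and transitions
$\TT_{\lambda_{j+1}-\lambda_j}$. The second coordinate also converges to
$\nu_{\lambda_2}$, so
$\nu_{\lambda_1}\TT_{\lambda_2-\lambda_1}=\nu_{\lambda_2}$. The laws of these
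chains are therefore consistent. Kolmogorov's extension theorem, on the standard
Borel space $\U^0$, yields the process $(\bZ(\lambda))$. Its first coordinate has
the transitions of $\bX(x,\cdot)$ and the marginals of $\bX^*$, which define the
standard multiplicative coalescent. This proves Theorem~\ref{thm:amc}(iii) and
Theorem~\ref{thm:entrance}.\qed

\section{Bounded-size rules at time
\texorpdfstring{$t_c-n^{-\gamma}$}{tc - n\textasciicircum(-gamma)}}
\label{sec:susc}

This section proves Theorem~\ref{thm:susc}. For a process $J$ we write
$J(t)=J(0)+\int_0^t\dr(J)\,ds+M(t)$, where $M$ is a martingale with
$\langle M\rangle_t=\int_0^t\vr(J)\,ds$. For vector valued $J$, $\vr(J)$ is
summed over the coordinates. In the next lemma $J$ and the stopping time $\tau$
depend on $n$, the value $J(0)$ is deterministic, and $\tau\le C$.

\begin{Lemma}\label{lem:mart}\leavevmode
\begin{enumerate}[\upshape(i)]
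\item If $J\ge0$ and $J(0)+\int_0^\tau\dr(J)^+\,dt=O_P(\theta_n)$, then
$\sup_{t\le\tau}J=O_P(\theta_n)$.
\item Suppose that $J(0)=0$ and $|\dr(J)|\le C|J|+\phi$ before $\tau$. If
$\int_0^\tau\phi\,dt=O_P(\theta_n)$, where $\phi\ge0$, and
$\int_0^\tau\vr(J)\,dt=O_P(\theta_n^2)$, then
$\sup_{t\le\tau}|J|=O_P(\theta_n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Stop at $\tau$, or earlier if $J(0)+\int_0^t\dr(J)^+\,ds$ reaches
$A\theta_n$. For large $A$ the earlier stop is unlikely. By optional stopping,
the stopped process reaches $A^2\theta_n$ with probability at most $1/A$.
(ii) Apply (i) to $|M|^2$, whose drift is $\vr(J)$, and use Gronwall's
inequality.
\end{proof}

\subsection{Drifts and differential equations}\label{sec:ode}
By the rates in Section~\ref{sec:bsr}, the drift of $\bar\rho$ is within $O(1/n)$
of the value at $\bar\rho$ of the polynomial vector field defined by
\[
\rho_k'=\frac k2\sum_{i+j=k}p_{ij}\rho_i\rho_j
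-k\rho_k\sum_{j\in\Omega}p_{kj}\rho_j\quad(1\le k\le K),\qquad
\rho_\varpi'=-\sum_{k\le K}\rho_k' .
\]
This field preserves the simplex. Let $\rho$ be the solution with
$\rho(0)=\bar\rho(0)$. Since $\vr(\bar\rho)=O(1/n)$, Lemma~\ref{lem:mart}(ii)
gives
\begin{equation}\label{eq:rho}
\sup_{0\le t\le2t_c}|\bar\rho-\rho|=O_P(n^{-1/2}).
\end{equation}

Let $\bar w_k=n^{-1}\sum_{\CC\text{ large}}|\CC|^k$. Then
$\bar w_1=\bar\rho_\varpi$ and
$\bar s_k=\bar w_k+\sum_{i\le K}i^{k-1}\bar\rho_i$. Define the polynomials
\[
a_k(\rho)=\frac12\sum_{i,j\le K<i+j}(i+j)^kp_{ij}\rho_i\rho_j,\qquad
c_k(\rho)=\sum_{i\le K}i^kp_{i\varpi}\rho_i .
\]
A merger joins two small components, a small and a large one, or two large ones.
Summing over these three cases, with coefficients evaluated at $\bar\rho$, gives
\begin{equation}\label{eq:drift}
\dr(\bar w_k)=a_k+\sum_{j=1}^k\binom kjc_j\bar w_{k-j+1}
+\frac b2\sum_{j=1}^{k-1}\binom kj
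\Bigl(\bar w_{j+1}\bar w_{k-j+1}-\frac{\bar w_{k+2}}n\Bigr)+O(1/n).
\end{equation}
Components $\CC$ and $\DD$ merge at rate at most $2|\CC||\DD|/n$. For $k=2,3$
this changes $\bar w_k$ by at most
$C(|\CC|^{k-1}|\DD|+|\CC||\DD|^{k-1})/n$. Hence
\begin{equation}\label{eq:var}
\vr(\bar w_2)\le C\bar s_3^2/n,\qquad \vr(\bar w_3)\le C\bar s_3\bar s_5/n .
\end{equation}
The limiting equations have coefficients evaluated at $\rho(t)$ and initial
values $w_k(0)=\one\{K=0\}$. With $w_1=\rho_\varpi$, they are
\begin{equation}\label{eq:ode}
\begin{aligned}
w_1'&=a_1+c_1w_1,\\
w_2'&=a_2+c_2w_1+2c_1w_2+bw_2^2,\\
w_3'&=a_3+c_3w_1+3c_2w_2+3(c_1+bw_2)w_3 .
\end{aligned}
\end{equation}
We set $s_k=w_k+\sum_{i\le K}i^{k-1}\rho_i$. The solutions are nonnegative and
nondecreasing on $[0,t_c)$, and $w_2\to\infty$ as $t\uparrow t_c$.

\subsection{Proof of \texorpdfstring{\eqref{eq:sing}}{the singularity}}
Suppose that $w_1(t_c)=0$. Then $w_1$ and $a_1$ vanish on $[0,t_c]$, hence so
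does $a_2\le2Ka_1$, and $w_2\equiv0$ by uniqueness. This is impossible. So
$w_1(t_c)>0$, and $\alpha:=1/b(\rho(t_c))$ is finite by \eqref{eq:p}.

Near $t_c$ put $g=1/w_2$ and $h=w_3g^3$. From \eqref{eq:ode},
\begin{align*}
g'&=-b-2c_1g-(a_2+c_2w_1)g^2,\\
h'&=-3\bigl(c_1+(a_2+c_2w_1)g\bigr)h+3c_2g^2+(a_3+c_3w_1)g^3 .
\end{align*}
As $g\to0$, the first equation gives $g=O(r)$ and then $g'=-1/\alpha+O(r)$. Thus
$w_2=\alpha/r+O(1)$. The second equation is linear, with bounded coefficients and
a nonnegative source. Also $h>0$ near $t_c$, because $w_3'\ge w_1'$ gives
$w_3\ge w_1$. Hence $h=\beta+O(r)$ for some $\beta\in(0,\infty)$. Since
$s_k=w_k+O(1)$, \eqref{eq:sing} follows.\qed

\subsection{Proof of the remaining claims of Theorem~\ref{thm:susc}}
Let $\delta=n^{-2/5}$, so that $\delta=o(\eps^2)$, and define
\[
\tau=t_n\wedge\inf\{t\ge0:|\bar w_2-w_2|>1\text{ or }|\bar\rho-\rho|>\delta\}.
\]
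Before $\tau$ we have $r\ge\eps$ and
\begin{equation}\label{eq:key}
w_2,\ \bar w_2=\alpha/r+O(1),\qquad b(\rho),\ b(\bar\rho)=1/\alpha+O(r).
\end{equation}
So the product of a quantity from the first pair and one from the second is
$1/r+O(1)$. In each of the three steps below, this produces a singular linear
term with coefficient $k/r$, which is removed by multiplying by $r^k$.

\emph{Step 1: upper bounds on higher moments.} Let $k\in\{3,4,5\}$. By
\eqref{eq:drift} and \eqref{eq:key}, before $\tau$,
\[
\dr(\bar w_k)\le\Bigl(\frac kr+C\Bigr)\bar w_k+C
+C\sum_{j=3}^{k-1}\bar w_j\bar w_{k+2-j}.
\]
Put $U_k=1+\sup_{t\le\tau}r^k\bar w_k$. For a suitable constant $C_0$,
\[
\dr\bigl(e^{-C_0t}r^k\bar w_k\bigr)\le C+Cr^{-2}\sum_{j=3}^{k-1}U_jU_{k+2-j}.
\]
The sum is empty for $k=3$, and $\int_0^\tau r^{-2}\,dt\le1/\eps$. So
Lemma~\ref{lem:mart}(i) gives in turn
\begin{equation}\label{eq:U}
U_3=O_P(1),\qquad U_4=O_P(\eps^{-1}),\qquad U_5=O_P(\eps^{-2}).
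\end{equation}
Note that $\bar s_k\le CU_kr^{-k}$ on $[0,\tau]$.

\emph{Step 2: the second moment.} Subtracting \eqref{eq:ode} from
\eqref{eq:drift} gives, before $\tau$,
\[
\dr(\bar w_2-w_2)=\bigl(2c_1(\rho)+b(\rho)(\bar w_2+w_2)\bigr)(\bar w_2-w_2)
+O(\delta r^{-2}+\bar s_4/n).
\]
The coefficient is $2/r+O(1)$ by \eqref{eq:key}. Using also \eqref{eq:var}, we
see that $D_2=r^2(\bar w_2-w_2)$ satisfies
\[
|\dr(D_2)|\le C|D_2|+C\delta+\frac{CU_4}{nr^2},\qquad
\vr(D_2)\le\frac{CU_3^2}{nr^2}.
\]
By Lemma~\ref{lem:mart}(ii), \eqref{eq:U} and $n\eps^5\to\infty$,
\[
\sup_{t\le\tau}|D_2|
=O_P\Bigl(\delta+\frac1{n\eps^2}+\frac1{\sqrt{n\eps}}\Bigr)=o_P(\eps^2).
\]
In particular $\sup_{t\le\tau}|\bar w_2-w_2|=o_P(1)$. This supremum includes the
time $\tau$ itself. Together with \eqref{eq:rho} and right continuity, it shows
that $\tau=t_n$ whp.

\emph{Step 3: the third moment.} In the same way, before $\tau$,
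\[
\dr(\bar w_3-w_3)=3\bigl(c_1(\rho)+b(\rho)w_2\bigr)(\bar w_3-w_3)
+O\bigl(\bar s_3(|\bar w_2-w_2|+\delta/r)+\bar s_5/n\bigr).
\]
The coefficient is $3/r+O(1)$, so $D_3=r^3(\bar w_3-w_3)$ satisfies
\[
|\dr(D_3)|\le C|D_3|+CU_3\Bigl(|\bar w_2-w_2|+\frac\delta\eps\Bigr)
+\frac{CU_5}{nr^2},\qquad \vr(D_3)\le\frac{CU_3U_5}{nr^2}.
\]
The middle term is $o_P(1)$ uniformly, by Step 2. The two terms containing $U_5$
have integrals $O_P(1/(n\eps^3))=o_P(1)$. Hence
$\sup_{t\le\tau}|D_3|=o_P(1)$.

Since $\tau=t_n$ whp, these steps and \eqref{eq:rho} prove \eqref{eq:conc}.
Finally, the total surplus increases by one at rate at most $\bar s_2$, which is
at most $C/r$ before $\tau$. By Lemma~\ref{lem:mart}(i) it is $O_P(\log n)$ at
time $t_n$.\qed

\section{Coupling with the multiplicative coalescent}\label{sec:coupling}

Give each vertex of $[n]$ the weight $\kappa=\beta^{1/3}n^{-2/3}$. Up to the
ordering of ties, $\bar\bZ^{(n)}(\lambda)$ is then the state of
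$\BS(t^\lambda)$. Let $I=[t_n,t_c+\eps]$. This interval contains
$t^{\lambda_1},\dots,t^{\lambda_m}$ for large $n$.

\subsection{Two comparison processes}
Let $H(t)$ be $\BS(t)$ without the edges that arrived after $t_n$ with both ends
already of type $\varpi$. By induction on the arrivals, $H(t)$ and $\BS(t)$ have
the same small components. So every vertex has the same type in both, and $H$ is
a Markov process on its own.

We can therefore generate $H$ first and the omitted edges afterwards.
Independently of $H$, give each pair $u\ne v$ a Poisson process on
$(t_n,\infty)\times(0,\infty)$ of intensity $1/n$, and each pair $u=v$ one of
intensity $1/(2n)$. The omitted edges are the points $(s,\zeta)$ such that
$\zeta\le b(\bar\rho(s-))$ and both $u$ and $v$ have type $\varpi$ at time $s-$.

By \eqref{eq:rho} there is a constant $C_1$ such that whp $b(\bar\rho)$ lies
between $b^-$ and $b^+$ throughout $I$, where $b^\pm=1/\alpha\pm C_1\eps$. Let
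$H^-$ be the union of the large components of $H(t_n)$, and let
$H^+=H(t_c+\eps)$. Form $G^\pm(t)$ by adding to $H^\pm$ an edge for each point
$(s,\zeta)$ with $s\le t$ and $\zeta\le b^\pm$ whose two vertices lie in $H^\pm$.
Then whp
\begin{equation}\label{eq:sandwich}
G^-(t)\subset\BS(t)\subset G^+(t)\qquad\text{for all }t\in I .
\end{equation}
Given $H$, the process $\lambda\mapsto\st(G^\pm(t^\lambda))$ is the coalescent
started from $z^\pm=\st(H^\pm)$ and observed at the times
\begin{equation}\label{eq:q}
q^\pm(\lambda)=\frac{b^\pm(t^\lambda-t_n)}{n\kappa^2}
=\frac{n^{1/3}\eps}{\alpha\beta^{2/3}}+\lambda+O(n^{1/3}\eps^2).
\end{equation}

\begin{Lemma}\label{lem:both}
For either sign,
$(\st(G^\pm(t^{\lambda_j})))_{j\le m}\convd(\bZ(\lambda_j))_{j\le m}$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:susc}, the graph $H(t_n)=\BS(t_n)$ satisfies
\begin{equation}\label{eq:four}
\bar s_2=\frac\alpha\eps+O_P(1),\qquad
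\frac{\bar s_3}{\bar s_2^3}\convp\beta,\qquad
\bar s_4=O_P(\eps^{-5}),\qquad \text{total surplus}=O_P(\log n).
\end{equation}
So does $H^-$, since removing the small components changes each $\bar s_k$ by
$O(1)$. After $t_n$, every merger in $H$ involves a small component, so
$\dr(\bar s_k(H))\le C\bar s_k(H)$. Given $H(t_n)$, the nonnegative variable
$\bar s_k(H^+)/\bar s_k(H(t_n))-1$ thus has mean at most $e^{2C\eps}-1$, and is
$O_P(\eps)$. In the same period $H$ gains surplus only inside small components,
at total rate at most $K$. Hence $H^+$ also satisfies \eqref{eq:four}.

For $z^\pm=(x,y)$ we have $\sigma_k=n\kappa^k\bar s_k(H^\pm)$. So \eqref{eq:four}
gives
\[
\frac1{\sigma_2}=\frac{n^{1/3}\eps}{\alpha\beta^{2/3}}+O_P(n^{1/3}\eps^2),\qquad
\frac{\sigma_3}{\sigma_2^3}\convp1,\qquad
\Bigl(\frac{x_1}{\sigma_2}\Bigr)^4\le\frac{\sigma_4}{\sigma_2^4}
=O_P(n^{\gamma-1/3}),
\]
and $R(z^\pm)/\sigma_2\le O_P(\log n)\,x_1/\sigma_2\convp0$. Since
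$n^{1/3}\eps^2\to0$, \eqref{eq:q} gives
$q^\pm(\lambda_j)-1/\sigma_2\convp\lambda_j$. Every subsequence has a further
subsequence along which these limits hold a.s.\ (put the variables for all $n$ on
one space). Along it we apply Theorem~\ref{thm:entrance} conditionally on $H$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\Phi$ be $S$ or $R$. By Lemma~\ref{lem:both},
$\Phi(G^-(t^{\lambda_j}))$ and $\Phi(G^+(t^{\lambda_j}))$ have the same limit in
law. As $\Phi$ is monotone, \eqref{eq:sandwich} and Lemma~\ref{lem:squeeze} give
\begin{equation}\label{eq:gap}
\Phi(\BS(t^{\lambda_j}))-\Phi(G^-(t^{\lambda_j}))\convp0,\qquad j\le m .
\end{equation}
By Skorohod's representation theorem we may assume that, almost surely, the
convergence in Lemma~\ref{lem:both} holds for $G^-$, the limits \eqref{eq:gap}
hold, and $G^-(t^{\lambda_j})\subset\BS(t^{\lambda_j})$ for all $j$ and large
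$n$. The graphs themselves take countably many values, so they can be carried
along by sampling from their conditional laws.

Now apply Lemma~\ref{lem:match} with $z=\bZ(\lambda_j)$ and
$G_n=\BS(t^{\lambda_j})$, taking $A_k^n$ to be the $k$-th largest component of
$G^-(t^{\lambda_j})$. The volumes in $z$ are distinct and positive, so
$\vol(A_k^n)\to x_k$ and $\spls(A_k^n)\to y_k$. The hypotheses on $S$ and $R$
follow from \eqref{eq:gap}. We conclude that
$\bar\bZ^{(n)}(\lambda_j)\to\bZ(\lambda_j)$ a.s.\ for each $j\le m$, which proves
the theorem.\qed

\begin{Remark}
The theorem also holds if loops and repeated edges are discarded when the surplus
is counted. They arrive at rate $O(1+\#\text{edges}/n)$, so whp none arrives
during $I$. Discarding the earlier ones from $H^\pm$ only lowers $R(z^\pm)$.
\end{Remark}

\end{document}
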